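\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\begin{document}

\title{\textbf{Simpler proofs of lower and upper bounds on the directed tile complexity of a thin rectangle at temperature 1 in 3D}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2020, Furcy, Summers and Withers proved that the directed tile complexity of a $k\times N$ thin rectangle at temperature 1 in just-barely 3D is $\Omega(N^{1/k})$ and $O(N^{1/\lfloor k/2\rfloor}+\log N)$. We give short, self-contained proofs of both bounds, with constants independent of $k$. For the lower bound, we keep their idea of splicing a path with a translate of itself, but replace the splicing algorithm and its correctness proof by a count of degrees. For the upper bound, we give a different construction, which has no digits to read, copy or increment. Each pair of rows carries hairpins of one prime period, and growth stops when all of the hairpins end in the same column. The rows share their tile types, because a hairpin can measure its own length and the length identifies the row.
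\end{abstract}

\section{Introduction}

A basic measure of the power of a model of self-assembly is the number of different components that it needs to build a given shape. In Winfree's abstract Tile Assembly Model (aTAM) \cite{Win}, the components are unit squares or cubes with glues on their sides. Starting from a seed, tiles attach one at a time wherever their matching glues have total strength at least the temperature. At temperature 1, one matching glue suffices, so a tile cannot be made to wait for two neighbors. The directed tile complexity of a shape is the least number of tile types in a system that has only one terminal assembly, and that assembly has the given shape.

For squares, a second layer of tiles (just-barely 3D) makes up for the lack of cooperation. For almost all $N$, an $N\times N$ square has directed tile complexity $\Theta(\log N/\log\log N)$, both at temperature 2 in 2D \cite{ACGH,RW} and at temperature 1 in just-barely 3D \cite{FMS}. There is less room in a $k\times N$ rectangle that is \emph{thin}, meaning that $k<\log N/(\log\log N-\log\log\log N)$. At temperature 2 in 2D, Aggarwal, Cheng, Goldwasser, Kao, Moisset de Espan\'es and Schweller \cite{Agg} proved bounds of $\Omega(N^{1/k}/k)$ and $O(N^{1/k}+k)$. At temperature 1 in just-barely 3D, Furcy, Summers and Wendlandt \cite{FSWe} proved an upper bound of $O(N^{1/\lfloor k/3\rfloor}+\log N)$. Furcy, Summers and Withers \cite{FSW} then obtained the two theorems that we reprove here. Table~\ref{tbl:compare} compares the proofs.

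\begin{table}[h]
\centering
\begin{tabular}{|l||l|l|}\hline
 & Furcy, Summers and Withers \cite{FSW} & This paper\\ \hline
Lower bound: splicing & algorithm with a six-part loop invariant & count of degrees\\ \hline
Upper bound: counting & large-base digits, each written in binary & prime periods\\
Upper bound: specification & 31 general gadgets and their instances & seven rules, plus three for sharing\\
Upper bound: cases for $k$ & depend on $k \bmod 4$ & none\\ \hline
\end{tabular}
\caption{\label{tbl:compare}The ingredients of the earlier and the present proofs.}
\end{table}

The lower bound is:

\begin{theorem}\label{thm:lower}
For all $k\ge 1$ and $N\ge 2$, every just-barely 3D $k\times N$ rectangle has directed tile complexity at least $N^{1/k}/27$ at temperature 1.
\end{theorem}

The strategy is that of \cite{FSW}, which builds on the Window Movie Lemma \cite{WML}. In particular, the choice of what to record at a window and the way in which directedness is used are theirs. What we add is that the spliced path need not be constructed step by step. It exists, and is simple, because splicing preserves in-degrees and out-degrees. The upper bound is:

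\begin{theorem}\label{thm:upper}
For all $k,N\ge 2$, some just-barely 3D $k\times N$ rectangle has directed tile complexity $O(N^{1/\lfloor k/2\rfloor}+\log N+k)$ at temperature 1, where the constant is absolute. In particular, the bound is
\[
O\left(N^{1/\lfloor k/2\rfloor}+\log N\right)
\]
whenever $k=O(\log N)$. This includes thin rectangles, and all sufficiently long rectangles of any height.
\end{theorem}

This is the full range of the theorem in \cite{FSW}. There, $N$ is assumed to be sufficiently large, and the tile set also has $\Omega(k)$ types, which are absorbed into the $\log N$ term. The later proceedings version \cite{FSW21} uses a denser counter to lower the exponent to $1/(k-1)$. We do not reprove that refinement.

The constructions in \cite{FSWe,FSW} implement a positional counter. Ours relies on the Chinese remainder theorem. Measuring a long distance with short, mismatched periods is an old idea, familiar from unary automata \cite{Chr} and from Vernier assembly of DNA \cite{Li}. We also borrow two standard devices: reading geometry by trying two paths, one of which is blocked \cite{CFS}, and growing a line of tiles until it meets a stopper, as in \cite{FSW}. Used directly, these ideas cost a separate set of tile types for each period, which loses a factor of $k$. The main new step, in Section~\ref{sec:share}, removes that factor.

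\section{Formal definition of the abstract Tile Assembly Model}

Logarithms are to base 2. East, north and up are the positive $x$, $y$ and $z$ directions of $\mathbb Z^3$. The \emph{column} of a location is its $x$ coordinate, and its \emph{row} is its $y$ coordinate.

A \emph{tile type} assigns a \emph{glue}, consisting of a label and a nonnegative integer strength, to each side of a unit cube. Tiles do not rotate. Adjacent tiles \emph{bind} if their abutting glues are equal and have positive strength. An \emph{assembly} over a finite set $T$ of tile types is a partial function $\alpha:\mathbb Z^3\dashrightarrow T$ with nonempty, connected domain. Its \emph{binding graph} joins the locations of tiles that bind. We write $\beta\sqsubseteq\alpha$ if $\beta$ is a restriction of $\alpha$.

A temperature-1 \emph{tile assembly system} (TAS) is a triple $\mathcal T=(T,\sigma,1)$, where the \emph{seed} $\sigma$ is an assembly of one tile. A tile can \emph{attach} at an empty location if it binds to a tile that is already present. An assembly is \emph{producible} if it results from $\sigma$ by a finite or infinite sequence of attachments, and \emph{terminal} if no tile can attach to it. If there is exactly one producible terminal assembly $\alpha$, then $\mathcal T$ is \emph{directed} and \emph{uniquely self-assembles} the domain of $\alpha$. The \emph{directed tile complexity} $K^1_{USA}(X)$ is the least $|T|$ in a TAS that uniquely self-assembles $X$.

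As in \cite{FSW}, a \emph{just-barely 3D $k\times N$ rectangle} is any set $R^3_{k,N}$ such that
\[
\{0,\dots,N-1\}\times\{0,\dots,k-1\}\times\{0\}\ \subseteq\ R^3_{k,N}\ \subseteq\ \{0,\dots,N-1\}\times\{0,\dots,k-1\}\times\{0,1\}.
\]

\section{The lower bound}

Let $\mathcal T=(T,\sigma,1)$ uniquely self-assemble $R^3_{k,N}$, with terminal assembly $\alpha$. Every producible assembly can be grown into a terminal one, which gives the following.

\begin{observation}\label{obs}
If tiles are placed along a simple path, starting with the seed, and each binds to the one before it, then all of them agree with $\alpha$.
\end{observation}

After reflecting the system if necessary, at least $\lfloor N/2\rfloor$ columns of the rectangle lie east of the seed. Fix a simple path $s$ in the binding graph of $\alpha$ from the seed to a location $\vec q$ in column $N-1$, and orient its edges toward $\vec q$. \emph{Window} $a$ consists of the $2k$ edges from $(a,y,z)$ to $(a+1,y,z)$ with $0\le y<k$ and $z\in\{0,1\}$. We consider only the windows that separate the seed from $\vec q$. There are at least $\lfloor N/2\rfloor$ of them.

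\begin{definition}
The \emph{signature} of window $a$ records, for each $(y,z)$, whether $s$ crosses the corresponding edge eastward, westward or not at all. For an eastward crossing, it also records the tile type $\alpha(a+1,y,z)$.
\end{definition}

Equality of signatures is essentially what \cite{FSW} calls sufficient similarity.

\begin{lemma}\label{lem:count}
There are at most $(9|T|)^k$ signatures.
\end{lemma}

\begin{lemma}\label{lem:splice}
Different windows have different signatures.
\end{lemma}

The first lemma holds because at most half of the $2k$ edges are crossed eastward. For the second, two equal signatures would let us join the western part of $s$ to a translate of its eastern part and grow out of the rectangle. Both proofs are in Section~\ref{app:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The lemmas give $N/3\le\lfloor N/2\rfloor\le(9|T|)^k$. Hence $|T|\ge N^{1/k}/27$.
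\end{proof}

\section{The upper bound}

We now give the construction for Theorem~\ref{thm:upper}. The assembly is a single path, together with filler tiles of one type. The proofs of the lemmas in this section are in Section~\ref{app:upper}.

\subsection{Describing a path by rules}

A \emph{word} is a nonempty sequence of unit steps $\mathtt{E},\mathtt{W},\mathtt{N},\mathtt{S},\mathtt{U},\mathtt{D}$ (east, west, north, south, up, down). A dot over a step \emph{marks} the location that the step reaches. Filler tiles will grow west from marked locations.

A \emph{program} is a finite set of \emph{rules} $q\xrightarrow{A}q'$, where $q,q'$ are \emph{states} and $A$ is a word. No rule leaves the state $\mathsf{halt}$. The \emph{size} of the program is the total length of its words. We require that rules leaving the same state begin in different directions, that no step is followed by its opposite, and that a marked step neither is $\mathtt E$ nor is followed by $\mathtt W$. Here the last step of a rule entering $q$ counts as followed by the first step of every rule leaving $q$. These requirements just ensure that no side of a tile will need two glues.

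A \emph{run} is a finite chain of rules from the state $\mathsf{start}$ to $\mathsf{halt}$. Its \emph{walk} is obtained by taking its steps from a chosen seed location.

\begin{definition}
A run is \emph{forced} if:
\begin{enumerate}
\item[(F1)] its walk visits no location twice;
\item[(F2)] whenever it applies a rule, the first step of every other rule leaving the same state is \emph{blocked}, that is, leads to a location already visited; and
\item[(F3)] each marked location has a location of the walk due west of it, and the nearest one is visited before the marked location. The locations strictly between the two form a \emph{gap}.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:program}
If a program of size $S$ has a forced run, then the union of its walk and its gaps has directed tile complexity at most $S+2$ at temperature 1.
\end{lemma}

The proof creates one tile type for each step of each rule, a seed and a filler.

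\subsection{One prime for each pair of rows}

The following is a consequence of Chebyshev's estimates.

\begin{lemma}\label{lem:primes}
For $k,N\ge2$, there are an integer $L=O(N^{1/\lfloor k/2\rfloor}+\log N)$ and distinct primes $p_0,\dots,p_h\le L$ such that $0\le h<\lfloor k/2\rfloor$ and $p_0\cdots p_h\ge N$.
\end{lemma}

Note that $h<L$. For $0\le i\le h$, \emph{track} $i$ consists of rows $2i$ and $2i+1$. The path will sweep across the tracks $n$ times, with sweep $t$ in column $x_t$, where
\[
n=\left\lfloor\frac{N-h}{8}\right\rfloor-L-1,\qquad x_t=h+8t .
\]
Then $N-15\le x_n+8L\le N-8$, so $m=N-3-x_n$ is positive and at most $8L+12$. Assume for now that $n\ge1$.

Let $r_i\in\{1,\dots,p_i\}$ satisfy $r_i\equiv n\pmod{p_i}$. Number the primes so that $r_0\ge r_1\ge\dots\ge r_h$, and put $\ell_i=x_{r_i}-i$. Then
\begin{equation}\label{eq:distinct}
9L\ge\ell_0>\ell_1>\dots>\ell_h\ge8 .
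\end{equation}

For $\ell\ge8$, the \emph{hairpin of length $\ell$} is the word
\[
H(\ell)=\mathtt E^{\ell-1}\ \mathtt{NEUWWD}\ \mathtt W^{\ell-4}\,\dot{\mathtt W}.
\]
Started from $(b,y,0)$, and with $e=b+\ell$, it visits each location of
\begin{equation}\label{eq:hairpin}
\{(x,y,0): b<x<e\}\ \cup\ \{(x,y+1,0): b<x\le e\}\ \cup\ \{(x,y+1,1): e-2\le x\le e\}
\end{equation}
once, and it finishes at the marked location $(b+1,y+1,0)$. The three locations with $z=1$ are its \emph{stopper}.

The seed location is $(0,k-1,0)$. The rules are as follows, for $0\le i<h$ and $c\in\{0,1\}$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l}
 & \text{from} & \text{word} & \text{to}\\ \hline
\text{R1} & \mathsf{start} & \mathtt S^{k-1}\ H(\ell_0)\ \dot{\mathtt N}\,H(\ell_1)\cdots\dot{\mathtt N}\,H(\ell_h)\ \mathtt{UE}^4 & \mathsf{reset}\\
\text{R2} & \mathsf{reset} & \mathtt S^{2h+1}\,\mathtt E^3 & \mathsf{test}_{0,1}\\
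\text{R3} & \mathsf{test}_{i,c} & \mathtt{NN} & \mathsf{test}_{i+1,0}\\
\text{R4} & \mathsf{test}_{i,c} & \mathtt{DEE}\ H(8p_i-2)\ \mathtt{UWWNW} & \mathsf{test}_{i+1,c}\\
\text{R5} & \mathsf{test}_{h,c} & \mathtt{NE}^5 & \mathsf{reset}\\
\text{R6} & \mathsf{test}_{h,0} & \mathtt{DEE}\ H(8p_h-2)\ \mathtt{UEE} & \mathsf{reset}\\
\text{R7} & \mathsf{test}_{h,1} & \mathtt{DEEU}\ \mathtt E^{m}\,\mathtt S^{2h}\ \dot{\mathtt D}\,\dot{\mathtt N}^{k-1} & \mathsf{halt}
\end{array}
\]

Rule R1 builds the west wall and one hairpin in each track. A sweep then moves north in the plane $z=1$. Above the middle of a hairpin, the way down is blocked and the sweep passes on (R3, R5). At the end of a hairpin, the stopper blocks the way north, so the sweep descends and extends the track by $8p_i$ columns (R4, R6); see Figure~\ref{fig:renew}. The bit $c$ says whether every track met so far in this sweep had ended. All tracks end together for the first time in sweep $n$, and R7 then builds the east wall.

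\begin{figure}[h]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{ll|ccccccccccc}
 & & x-2 & x-1 & x & x+1 & x+2 & x+3 & x+4 & \cdots & e-2 & e-1 & e\\ \hline
z=1 & \text{row }2i+1 & \blacksquare & \blacksquare & \blacksquare & \mathtt N & \mathtt W & \mathtt W & \circ & & \mathtt D & \mathtt W & \mathtt W\\
 & \text{row }2i & & & \boxed{\mathtt D} & & \circ & \circ & \circ & & & & \\ \hline
z=0 & \text{row }2i+1 & \blacksquare & \blacksquare & \blacksquare & f & f & \mathtt U & \mathtt W & \cdots & \mathtt W & \mathtt E & \mathtt U\\
 & \text{row }2i & \blacksquare & \blacksquare & \mathtt E & \mathtt E & \mathtt E & \mathtt E & \mathtt E & \cdots & \mathtt E & \mathtt N &
\end{array}
\]
\caption{\label{fig:renew}Rule R4, started at the boxed location, with $e=x+8p_i$. Each capital letter is the step that leaves its location. Black squares belong to the previous hairpin, and $f$ is a filler tile. The four circles are left free for use in Section~\ref{sec:share}.}
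\end{figure}

\begin{lemma}\label{lem:run}
The program R1--R7 has a forced run whose walk and gaps together form a just-barely 3D $k\times N$ rectangle.
\end{lemma}

\subsection{Sharing the hairpins}\label{sec:share}

The program R1--R7 has size $O(kL)$, because it spells out every hairpin. To save the factor $k$, we let a hairpin count down on its way out and count up on its way back. At the far end it has forgotten which track it is in. When it returns, however, the count gives its length, and the length determines the track.

Give \emph{class} $c$ to the hairpins in the rules R4 with bit $c$, and class 2 to the hairpins $H(\ell_0),\dots,H(\ell_{h-1})$ in R1. The two hairpin words for track $h$ are left as they are. For each class $c\in\{0,1,2\}$ and each $3\le j\le9L$, add the rules
\begin{equation}\label{eq:shared}
\mathsf{out}_{j,c}\xrightarrow{\ \mathtt E\ }\mathsf{out}_{j-1,c},\qquad
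\mathsf{out}_{2,c}\xrightarrow{\ \mathtt{UEEDWSW}\ }\mathsf{back}_{2,c},\qquad
\mathsf{back}_{j-1,c}\xrightarrow{\ \mathtt W\ }\mathsf{back}_{j,c}.
\end{equation}
Then remove the hairpins that have a class, one at a time. If $H(\ell)$ has class $c$ and occurs in the rule $q\xrightarrow{A\,H(\ell)\,B}q'$, replace that rule by
\begin{equation}\label{eq:split}
q\xrightarrow{\ A\ \mathtt{UEEND}\ }\mathsf{out}_{\ell-2,c}
\qquad\text{and}\qquad
\mathsf{back}_{\ell-1,c}\xrightarrow{\ \dot{\mathtt N}\,B\ }q'.
\end{equation}
Within a class the lengths are distinct, by \eqref{eq:distinct} and because the primes are distinct. So at most one rule leaves each $\mathsf{back}$ state northward. The other requirements on a program can be read off the words.

\begin{lemma}\label{lem:share}
The resulting program also has a forced run whose walk and gaps together form a just-barely 3D $k\times N$ rectangle.
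\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose that $n\ge1$. The rules \eqref{eq:shared}, the two remaining hairpin words and $\mathtt E^m$ have total length $O(L)$. Everything else has total length $O(k)$. By Lemmas~\ref{lem:program} and~\ref{lem:share}, $O(L+k)$ tile types suffice, as required.

If $n<1$, then $N\le9L+15$. Apply Lemma~\ref{lem:program} instead to the single rule from $\mathsf{start}$ to $\mathsf{halt}$ with word $\mathtt S^{k-1}\mathtt E^{N-1}\dot{\mathtt N}^{k-1}$. Its walk is three sides of the rectangle, and its gaps are the rest.
\end{proof}

\section{Future work}

Each track uses two rows so that the sweep can pass over it. Can a comparably short program give each prime a single row, and so approach the exponent $1/k$ of Theorem~\ref{thm:lower}? The proof of Lemma~\ref{lem:splice} needs directedness only at westward crossings. Does Theorem~\ref{thm:lower} remain true for systems whose terminal assemblies all have the same shape but may differ in their tiles?

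\appendix

\section{Lower bound appendix}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
There are at most $3^{2k}$ patterns of crossings. Successive crossings of a window alternate in direction, and there are at most $2k$ of them. So at most $k$ are eastward, and each pattern has at most $|T|^k$ choices of tile types.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:splice}]
Suppose that windows $a<b$ have the same signature, and put $\vec\Delta=(b-a,0,0)$. Then $s$ and $s+\vec\Delta$ cross window $b$ along exactly the same arcs. Let $A$ be the set of vertices of $s$ west of window $b$, and let $B$ be the set of vertices of $s+\vec\Delta$ east of it. Form a directed graph on $A\cup B$ from the arcs of $s$ that meet $A$ and the arcs of $s+\vec\Delta$ that meet $B$.

A vertex of $A$ has the same arcs in this graph as in $s$, and a vertex of $B$ has the same arcs as in $s+\vec\Delta$. So all in-degrees and out-degrees are at most 1, the seed has in-degree 0, and only $\vec q+\vec\Delta$ has out-degree 0. Following arcs from the seed therefore gives a simple path to $\vec q+\vec\Delta$.

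Along this path, place $\alpha(\vec v)$ at each $\vec v\in A$ and $\alpha(\vec v-\vec\Delta)$ at each $\vec v\in B$. We show, by induction along the path, that the tiles at the ends of each arc $\vec u\to\vec v$ bind. An arc within $A$ or within $B$ is a copy of a bond of $\alpha$. An arc across the window is an arc of $s$, so it is enough to show that both of its tiles agree with $\alpha$. The tile at $\vec u$ does, by the induction hypothesis and Observation~\ref{obs}. The tile at $\vec v$ does by definition if $\vec v\in A$. If $\vec v\in B$, then the crossing is eastward, and the equal signatures give $\alpha(\vec v-\vec\Delta)=\alpha(\vec v)$.

By Observation~\ref{obs}, $\alpha$ has a tile at $\vec q+\vec\Delta$. This location is outside $R^3_{k,N}$, a contradiction.
\end{proof}

\section{Upper bound appendix}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:program}]
All glues named below have strength 1, and all others have strength 0. For step $j$ of rule $\rho$, create a tile type with the \emph{input} glue $(\rho,j)$ on the side opposite to the direction of that step. Give it the following \emph{output} glues:
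\begin{itemize}
\item if $\rho$ has a step $j+1$, the glue $(\rho,j+1)$ in the direction of that step;
\item otherwise, for each rule $\rho'$ leaving the state that $\rho$ enters, the glue $(\rho',1)$ in the direction of the first step of $\rho'$;
\item in addition, if step $j$ is marked, the glue $f$ on the west.
\end{itemize}
The seed type has only the output glues for the rules leaving $\mathsf{start}$. The filler type has input $f$ on the east and output $f$ on the west. This makes $S+2$ types. Each output glue can bind exactly one type, through that type's input.

Let $\alpha$ consist of the seed, the tiles for the steps of the run, and fillers in the gaps. It is well defined by (F1) and because the gaps are disjoint. The \emph{parent} of a non-seed tile is its neighbor on its input side, to which it binds. This makes $\alpha$ a finite tree rooted at the seed. By (F2) and (F3), every output glue in $\alpha$ faces a child or an ancestor of its tile.

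Suppose that $\beta\sqsubseteq\alpha$ contains all ancestors of its tiles, as the seed does. A positive glue of $\beta$ that faces an empty location is then an output glue facing the location of a child, and only that child can attach to it. By induction, every producible assembly is such a $\beta$. If $\beta\ne\alpha$, then some missing tile has its parent in $\beta$ and can attach. So $\alpha$ is the only producible terminal assembly.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:primes}]
Chebyshev's estimates \cite[Theorem 414]{HW} give absolute constants $0<a<b$ such that $2^{ax}\le\prod_{p\le x}p\le2^{bx}$ for all real $x\ge2$, where $p$ ranges over the primes. Put $w=\lfloor k/2\rfloor$, $M=2N^{1/w}$ and $L=\lceil(bM+\log N)/a\rceil$. The primes in $(M,L]$ have product at least $2^{aL-bM}\ge N$. If there are at most $w$ of them, take them all. Otherwise take any $w$ of them, whose product exceeds $M^w\ge N$.
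\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:run}]
At a given point of the walk, say that track $i$ \emph{ends at} $e$ if:
\begin{itemize}
\item in the plane $z=0$, row $2i$ has been visited in columns $i,\dots,e-1$ and no farther east;
\item in the plane $z=0$, row $2i+1$ has been visited in column $e$ and no farther east; and
\item the stopper $\{e-2,e-1,e\}\times\{2i+1\}\times\{1\}$ has been visited.
\end{itemize}
We claim that, for each $t=1,\dots,n$, the run reaches state $\mathsf{reset}$ at $(x_t-3,2h+1,1)$ without violating (F1) or (F2), and that at this point:
\begin{enumerate}
\item[(a)] each track $i$ ends at $x_u$, where $u$ is the least integer with $u\ge t$ and $u\equiv n\pmod{p_i}$;
\item[(b)] in the plane $z=1$, from column $x_t-3$ eastward, only the current location and the stoppers from (a) have been visited.
\end{enumerate}

\emph{The start.} After building the west wall, R1 starts $H(\ell_i)$ from $(i,2i,0)$ and finishes it at $(i+1,2i+1,0)$. By \eqref{eq:hairpin}, track $i$ then ends at $i+\ell_i=x_{r_i}$. The final steps $\mathtt{UE}^4$ lead to $(h+5,2h+1,1)$ and stay west of all stoppers. This is the claim for $t=1$.

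\emph{A sweep.} Assume the claim for $t$, and write $x=x_t$. Rule R2 follows column $x-3$ and then row 0, neither of which meets a stopper, to $(x,0,1)$. Now suppose that the run is in state $\mathsf{test}_{i,c}$ at $(x,2i,1)$, where $0\le i\le h$. From column $x$ eastward, this sweep has so far visited nothing in rows $2i$ and above except the current location and possibly $(x+1,2i,1)$. There are two cases.
\begin{enumerate}
\item If $t\not\equiv n\pmod{p_i}$, then track $i$ ends at $x+8$ or beyond. So $(x,2i,0)$ has been visited, and $\mathtt D$ is blocked. The stopper of the track lies east of column $x+5$, so R3 (if $i<h$) or R5 (if $i=h$) visits only new locations.
\item If $t\equiv n\pmod{p_i}$, then track $i$ ends at $x$, and its stopper blocks $\mathtt N$. Unless $(i,c)=(h,1)$, apply R4 or R6. The steps $\mathtt{DEE}\,H(8p_i-2)$ visit new locations, make the track end at $x_{t+p_i}$, and finish at $(x+3,2i+1,0)$. The remaining steps are in the plane $z=1$. Rule R4 visits columns $x+3,x+2,x+1$ of row $2i+1$, and then columns $x+1,x$ of row $2i+2$. Rule R6 visits columns $x+3,x+4,x+5$ of row $2h+1$. These locations are also new.
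\end{enumerate}
In both cases the run arrives at $(x,2i+2,1)$ if $i<h$, and in state $\mathsf{reset}$ at $(x+5,2h+1,1)$ if $i=h$.

The bit $c$ is 1 exactly when case 2 held for all earlier tracks of this sweep. So the exception in case 2 occurs exactly when $p_0\cdots p_h$ divides $n-t$. Since $0\le n-t<N\le p_0\cdots p_h$, this means $t=n$. For $t<n$ the sweep is therefore completed. Apart from new stoppers and its last location, it has visited nothing with $z=1$ east of column $x+4$. This gives the claim for $t+1$.

\emph{The finish.} For $t=n$, the run reaches $\mathsf{test}_{h,1}$ with $\mathtt N$ blocked, and it applies R7. Nothing east of column $x_n+8L<N-1$ has yet been visited. The steps $\mathtt{DEE}$ visit new locations, as in case 2. The rule then follows row $2h$ in the plane $z=1$ from column $x_n+2$ to column $N-1$, where it stays. Stoppers lie in odd rows, so these locations are new. Thus (F1) and (F2) hold, and the walk lies in $\{0,\dots,N-1\}\times\{0,\dots,k-1\}\times\{0,1\}$.

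\emph{The gaps.} In each of the $k$ rows of the plane $z=0$, the walk visits column 0 first and column $N-1$ last, and the latter location is marked. Its other locations in that row are as follows.
\begin{itemize}
\item In row $2i$ of a track, there is one interval. It begins in column $i$, at a marked location unless $i=0$.
\item In row $2i+1$ of a track, there is one interval for each hairpin. These are laid from west to east, and the westernmost location of each is marked.
\item In the rows above the tracks, there are none.
\end{itemize}
There are no other marks. So (F3) holds, and every unvisited location between the two walls with $z=0$ lies in a gap.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:share}]
Take the run from Lemma~\ref{lem:run}, and consider a use of a removed hairpin $H(\ell)$ of class $c$, started from $(b,y,0)$. Put $e=b+\ell$. We reroute it through \eqref{eq:shared} and \eqref{eq:split}. The steps $\mathtt{UEEND}$ cross the \emph{bridge}
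\[
(b,y,1),\quad(b+1,y,1),\quad(b+2,y,1),\quad(b+2,y+1,1)
\]
and descend. The run is then in state $\mathsf{out}_{j,c}$ at $(e-j,y+1,0)$ for $j=\ell-2,\dots,2$. The steps $\mathtt{UEEDWS}$ visit the stopper, $(e-1,y+1,0)$ and $(e-1,y,0)$. Next, the run is in state $\mathsf{back}_{j,c}$ at $(e-j,y,0)$ for $j=2,\dots,\ell-1$.

For $j\le\ell-2$, the step north from $\mathsf{back}_{j,c}$ is blocked by the location of $\mathsf{out}_{j,c}$. For $j=\ell-1$, the step west is blocked by $(b,y,0)$, and the run steps north to the marked location $(b+1,y+1,0)$. So (F2) holds at the new states. The rerouted hairpin visits exactly the bridge and the set \eqref{eq:hairpin}, and it finishes where $H(\ell)$ does.

It remains to check that the bridges are free. They all lie in tracks $i<h$. In the plane $z=1$ of such a track, apart from column $N-1$, the original walk uses only columns $x_u-3,\dots,x_u+1$ of row $2i$ and columns $x_u-3,\dots,x_u+3$ of row $2i+1$, for $u\ge1$. The bridge from R1 lies in columns $i,\dots,i+2$, west of $x_1-3=h+5$. A bridge from sweep $t$ occupies columns $x_t+2,x_t+3,x_t+4$ of row $2i$ and column $x_t+4$ of row $2i+1$. So the bridges avoid the original walk and one another, which gives (F1), and they lie within the allowed two-layer box.

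Apart from adding the bridges, we have only changed the order of visits inside hairpins, and each hairpin still visits its mark last. Hence (F2) at the original states, (F3) and the gaps are all unchanged.
\end{proof}

\end{document}
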